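# A Riemann–Siegel formula for frequency-domain gravitational wave forms from compact binaries of arbitrary eccentricity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analytic frequency-domain wave forms for eccentric inspirals are sums over orbital harmonics, and the number of harmonics grows like $(1-e_0)^{-3/2}$ with the initial eccentricity $e_0$. We derive a formula whose length is bounded independently of $e_0$. It consists of early periastron bursts, late stationary-phase harmonics, and one elementary transition term, which is the remainder function of the Riemann–Siegel formula. If the inspiral lasts of order $1/\varepsilon$ orbits, there are $O(\varepsilon^{-3/5})$ terms per frequency. We prove that the mismatch with the exact Fourier transform of the orbit-averaged signal is $O(\varepsilon^2)$, uniformly for $0\le e_0<1$. We also prove that the usual harmonic series cannot reach this accuracy with a comparable number of terms. The result covers the 1pN wave forms of Tessmer and Schäfer and local conservative dynamics of any post-Newtonian order.

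---

Searches for gravitational waves (GWs) from compact binaries are mostly carried out in the frequency domain, so analytic Fourier transforms of the signal are valuable. For eccentric orbits, Yunes et al. [1] expanded the Newtonian signal in harmonics and transformed each with the stationary phase approximation (SPA). Tessmer and Schäfer [2] added the periastron advance and the amplitude corrections at first post-Newtonian (1pN) order, and later went to 2pN order [3].

Subsequent work has improved both the phases and the amplitudes. Moore et al. [4] treated the phase without expanding in the eccentricity at Newtonian order, and then extended their model to 3pN order. Spin precession [5] and merger [6] have been included. Morras [7] found simple 1pN amplitudes for all eccentricities, and Liu and Cao [8] gave fast approximations to the integrals needed through 3pN order.

All these models keep one SPA term per harmonic, and the number of terms diverges like $(1-e^2)^{-3/2}$ [7]. The accuracy of the SPA was analyzed for circular orbits by Droz et al. [9]. We know of no error bound for the sum over all harmonics that is uniform in $e$.

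Near $e=1$ one may instead describe the signal by its periastron bursts, as in Loutrel's effective fly-by models [10]. In that approach the spectrum of one burst appears as the harmonic amplitude at continuous frequency [11]. These models are designed for high eccentricity only.

In this article we combine the two descriptions in one formula with a proven error. Two ideas come from analytic number theory: van der Corput's exchange of an exponential sum for its stationary-phase dual [12], and the integral by which Riemann joined two such sums for the zeta function [13]. The new results are the wave form (Theorem 1), its uniform accuracy, and a lower bound for purely harmonic models (Theorem 2).

Section I describes the orbital motion and Section II the far-zone field. Section III collects the ingredients of the calculation. The wave form is stated and derived in Section IV, and its accuracy and length are discussed in Section V. The longer proofs are in the appendices.

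## I. Orbital motion and radiation reaction

We use geometric units with total mass one and symmetric mass ratio $\eta$. Let $p_0$ be a reference semi-latus rectum. We measure the semi-latus rectum $p$ in units of $p_0$ and time in units of $p_0^{3/2}$. The small parameter is
$$\varepsilon=\eta\,p_0^{-5/2}.$$

In the model of Ref. [2], the mean anomaly is $M=u-e\sin u$, where $u$ is the eccentric anomaly and $e=e_t$. With $s=\sqrt{1-e^2}$, the mean motion and the periastron advance are
$$n=\dot M=(s^2/p)^{3/2},\qquad k=\frac{3}{p_0\,p}.$$
The first relation defines $p$. We count orbits by $y=M/2\pi$, so periastron passages occur at integers $y=q$. The averaged radiation-reaction equations [2,14] become
$$\frac{dp}{dy}=-\frac{16\pi}{5}\,\varepsilon\,\frac{8+7e^2}{p^{3/2}},\qquad \frac{de}{dy}=-\frac{2\pi}{15}\,\varepsilon\,\frac{e\,(304+121e^2)}{p^{5/2}}. \tag{1}$$
These equations are regular at $e=1$. Our slow variable is $x=n^{2/3}$, which obeys
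$$\frac{dx}{dy}=\varepsilon U,\qquad U=\frac{4\pi}{15}\,\frac{96+292e^2+37e^4}{p^{7/2}}. \tag{2}$$

The periastron angle is $\gamma=\int k\,dM$. Reference [2] uses $kM$, but the two differ appreciably over a radiation-reaction time.

The quadratures are known [2,4,15]. With $Z=-121e^2/304$ and integration constants $P,y_c,\gamma_c,t_c$,
$$\begin{aligned}
p&=P\,e^{12/19}(1-Z)^{870/2299},\\
y&=y_c-\frac{P^{5/2}e^{30/19}}{64\pi\varepsilon}\,{}_2F_1\!\left(\tfrac{15}{19},\tfrac{124}{2299};\tfrac{34}{19};Z\right),\\
\gamma&=\gamma_c-\frac{5P^{3/2}e^{18/19}}{32\,p_0\,\varepsilon}\,{}_2F_1\!\left(\tfrac{9}{19},\tfrac{994}{2299};\tfrac{28}{19};Z\right),\\
t&=t_c-\frac{5P^4e^{48/19}}{256\,\varepsilon}\,F_1\!\left(\tfrac{24}{19};\tfrac32,-\tfrac{1181}{2299};\tfrac{43}{19};e^2,Z\right).
\end{aligned} \tag{3}$$

## II. The far-zone field and its harmonics

Up to a constant factor, each multipole of azimuthal number $m$ has the form
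$$h(t)=W(x)\,\mathrm e^{-im\gamma}H(M;x),\qquad H(\theta;x)=\sum_{j\in\mathbb Z}H_j(x)\,\mathrm e^{-ij\theta}. \tag{4}$$
The $H_j$ are the Fourier coefficients computed in Refs. [2,7,8]. The smooth window $W$ selects the part of the inspiral to be modeled. We want
$$\tilde h(\omega)=\int h(t)\,\mathrm e^{i\omega t}\,dt$$
for $\omega$ in a fixed band $[\omega_1,\omega_2]\subset(0,\infty)$. Both signs of $m$ are allowed.

We write $\mathsf E[a]=\mathrm e^{2\pi ia}$ and define
$$A_j=\frac{2\pi}{n}H_j,\qquad \Phi(y)=\frac{\omega t-m\gamma}{2\pi},\qquad \nu=\Phi'(y)=\frac{\omega}{n}-mk. \tag{5}$$
Harmonic $j$ passes through the frequency $\omega$ when $\nu=j$.

Call a function of $x$ *tame* if it stays bounded under any number of applications of $x\partial_x$. Let $d(\theta)$ be the distance from $\theta$ to $2\pi\mathbb Z$. The derivation uses only three properties of the signal.

**(A)** The motion is defined on an $x$-interval $I$, which is either $(0,X]$ or a subinterval of $[c,X]$. There $n=x^{3/2}$, $dx/dy=\varepsilon U$ and $d\gamma/dy=2\pi k$, with $U\ge c$. The functions $U,k,W$ are tame, and $W$ has compact support in the interior of $I$.

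**(B)** For all $a,b\ge0$,
$$|\partial_\theta^a(x\partial_x)^bH|\le C_{ab}\,\big(d(\theta)+n\big)^{-a}.$$

**(C)** At every $x\in I$, either $\nu$ is at distance at least $c$ from the integers, or $x\partial_x\nu\le-c$.

Throughout, $c$ and $C$ are positive constants depending only on $m$, $X$, the band, and the bounds in (A)–(C). We write $f\asymp g$ for $cg\le f\le Cg$. No constant depends on $\varepsilon$, or on the point $x_0>0$ at which the window opens. This is what gives uniformity in $e_0$, because $x_0\asymp1-e_0$.

Condition (C) excludes turning points of the harmonic frequencies. It holds automatically at small $x$.

**Proposition.** *Let $W$ be tame, and let $p$ stay in a fixed compact subinterval of $(0,\infty)$ on its support. The following hold uniformly for $0\le e_0<1$.*

*(i) All 1pN multipoles of Ref. [2], evolved with Eq. (1), satisfy (A) and (B). They satisfy (C) if $m\ge0$, or if $|m|k$ stays below a constant smaller than $3/5$.*

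*(ii) Properties (A) and (B) also hold for conservative motion of the form*
$$r=\frac{p}{1+e\cos v},\qquad \dot r=\frac{e\sin v}{\sqrt p}\,Q_1,\qquad r^2\dot\phi=\sqrt p\,Q_2, \tag{6}$$
*with multipoles $\mathrm e^{-im\phi}F(1/r,\dot r,r\dot\phi)$ and a secular law $d(p,e)/dy=\varepsilon V(p,e)$ for which $U\ge c$. Here $Q_1,Q_2>0$ are functions of $(1/r,p,e)$, and $Q_1,Q_2,F,V$ are smooth up to $e=1$ and $1/r=0$.*

The proof is in Appendix A. Equation (6) is the weak-field form of local conservative dynamics at any pN order. In that case $\dot r^2$ and $r^2\dot\phi$ are polynomials in $1/r$ (see Ref. [16] for 3pN order), and $Q_1^2$ is what remains after the two turning-point factors are divided out.

## III. Ingredients for the Fourier transform

**1. Stationary phase.** Let $g$ be supported in a fixed interval, let $\varphi$ be real, and let all derivatives of $g$ and $\varphi'$ be bounded there. If $|\varphi'|\ge c$, then $\int g\,\mathsf E[\Lambda\varphi]=O(\Lambda^{-a})$ for every $a$. If $|\varphi'|+|\varphi''|\ge c$, then
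$$\int g\,\mathsf E[\Lambda\varphi]=\sum_{\varphi'=0}\frac{g}{\sqrt{\Lambda|\varphi''|}}\,\mathsf E\!\left[\Lambda\varphi+\tfrac18\operatorname{sgn}\varphi''\right]+O(\Lambda^{-3/2}). \tag{7}$$
Both statements are uniform in $g$ and $\varphi$. They follow from Theorems 7.7.1 and 7.7.5 of Ref. [17] by a partition of unity.

**2. The spectrum of one burst.** Choose a smooth $\chi$ that equals 1 for $|\theta|\le\pi/2$, vanishes for $|\theta|\ge3\pi/2$, and satisfies $\sum_q\chi(\theta-2\pi q)=1$. Set
$$G(\tau;x)=\chi(n\tau)H(n\tau;x),\qquad \mathcal A(\Omega;x)=\int G\,\mathrm e^{i\Omega\tau}d\tau .$$
The periodicity of $H$ gives
$$A_j(x)=\mathcal A(jn;x). \tag{8}$$
By (B),
$$|\partial_\tau^a(x\partial_x)^bG|\le C(1+|\tau|)^{-a}. \tag{9}$$
To estimate $\partial_\Omega^a(x\partial_x)^b\mathcal A$, integrate by parts $a+2$ times. The integrand becomes $O((1+|\tau|)^{-2})$. Hence all these derivatives are bounded when $\Omega$ lies in a compact subset of $(0,\infty)$.

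It follows that $A_j$ is uniformly tame whenever $jn\asymp1$. For arbitrary $j$, property (B) gives $(x\partial_x)^bA_j=O(1/n)$.

For $\nu n\asymp 1$ it also follows that linear interpolation between neighboring harmonics approximates the burst spectrum:
$$B(\nu;x):=(1-\{\nu\})A_{\lfloor\nu\rfloor}+\{\nu\}A_{\lfloor\nu\rfloor+1}=\mathcal A(\nu n;x)+O(n^2). \tag{10}$$
Here $\{\nu\}$ is the fractional part. Thus no new special functions are needed.

**3. Time derivatives.** We have
$$\frac d{dt}=n\partial_\theta+kn\,\partial_\gamma+\frac{\varepsilon U}{2\pi}x^{1/2}\,x\partial_x .$$
Properties (A) and (B) therefore give
$$|\partial_t^ah|\le C\mu^a,\qquad \mu=\frac{n}{d(M)+n}+\varepsilon x^{1/2}. \tag{11}$$

For small $x$, let $q$ be the integer nearest to $y$. If passage $q$ occurs with $x/2\le x_q\le2x$, then $d(M)\asymp n|t-t_q|$. Otherwise $d(M)\ge cx/\varepsilon$. Consequently
$$\mu\le C\left[\frac1{1+|t-t_q|}+\varepsilon x^{1/2}\right],\qquad \int_{x\le\xi}\mu^2dt\le C\left(1+\frac\xi\varepsilon\right). \tag{12}$$
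The first term in the bracket is omitted if passage $q$ does not occur. The integral bound counts the passages and uses $\int\varepsilon^2x\,dt=O(\varepsilon)$. It remains true up to $\xi=X$, since $\mu$ is bounded and the region $x\ge c$ lasts a time $O(1/\varepsilon)$.

**4. Riemann's remainder function.** Let $w(\sigma)$ be smooth, equal to 0 for $\sigma\le\frac14$ and to 1 for $\sigma\ge\frac34$. Put $w_l=w$ for $l\ge1$ and $w_l=w-1$ for $l\le0$. Then, for real $z$,
$$\sum_{l\in\mathbb Z}\int w_l(\sigma)\,\mathsf E\!\left[(z-l)\sigma-\tfrac12\sigma^2\right]d\sigma=R(z), \tag{13}$$
where
$$R(z)=-\mathsf E\!\left[\frac{z^2}4-\frac1{16}\right]\frac{\cos\pi\left(\frac12z^2-z-\frac18\right)}{\cos\pi z}. \tag{14}$$
The function $R$ is entire; for example, $R(\frac12)=-\frac12$. Equation (13) is proven in Appendix B.

## IV. The frequency-domain wave form

### A. The result

By (C), the equation $\nu(y)=j$ has at most one solution $y_j$, and $\Phi''<0$ there. The usual SPA term is
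$$T_j(\omega)=\left.\frac{WA_j}{\sqrt{|\Phi''|}}\;\mathsf E\!\left[\Phi-jy-\tfrac18\right]\right|_{y=y_j}, \tag{15}$$
with $T_j=0$ if there is no solution.

Suppose $I=(0,X]$. Since
$$\Phi''=-\varepsilon U\left(\tfrac32\omega x^{-5/2}+m\,\partial_xk\right),$$
we have $-\Phi''\asymp\varepsilon x^{-5/2}$ at small $x$, and $\Phi''=O(\varepsilon)$ elsewhere. Define
$$K=\text{the last passage with }\Phi''(K)\le-1,\qquad J=\lfloor\nu(K)\rfloor,\qquad z=\nu(K)-J. \tag{16}$$
Apart from the small precession term, $K$ marks the point where the orbital period shrinks by one wave period per orbit.

**Theorem 1.** *Assume (A)–(C). For sufficiently small $\varepsilon$, and uniformly in the band,*
$$\boxed{\begin{aligned}\tilde h(\omega)={}&\sum_{q\le K}W(x_q)\,B\big(\nu(q);x_q\big)\,\mathsf E[\Phi(q)]\;+\;\sum_{j\le J}T_j(\omega)\\&+W(x_K)\,A_J(x_K)\,\mathsf E[\Phi(K)]\,R(z)\;+\;O(\varepsilon^{1/2}).\end{aligned}} \tag{17}$$
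*If $I\subset[c,X]$, only the second sum is present, and it runs over all $j$. In either case the number of nonzero terms is at most*
$$C\min\{\varepsilon^{-3/5},\,x_0^{-3/2}\}.$$

The error term should be compared with the size of the signal, which is $\varepsilon^{-1/2}$ (Section V). For the 1pN model, Eq. (17) requires only the known $H_j$, the functions (3), and the roots of the scalar equations $y=q$ and $\nu=j$.

We now prove the theorem. Put $N=\varepsilon^{-3/5}$. The definition of $K$ gives $x_K\asymp\varepsilon^{2/5}$ and $J\asymp N$. Wherever $x\asymp x_K$, each $y$-derivative contributes a factor $O(\varepsilon/x)=O(1/N)$, so
$$-\Phi''\asymp1,\qquad \Phi^{(a)}=O(N^{2-a})\quad(a\ge2),\qquad \Phi''(K)=-1+O(1/N). \tag{18}$$

There are $O(x_K/\varepsilon)=O(N)$ passages up to $K$, and $O(N)$ nonzero $T_j$ with $j\le J$. If $x_0>x_K$, only harmonics with $|j|\le Cx_0^{-3/2}$ survive. This proves the count.

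Next we split the signal near the apastron that follows passage $K$:
$$h=(1-w)h+wh,\qquad w=w(y-K).$$

### B. The early part

Let $\chi_0$ be smooth, equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. Put
$$\Delta=\varepsilon^{-1/20},\qquad \chi_q(t)=\chi_0\big((t-t_q)/\Delta\big),\quad q\le K.$$
The orbital periods here are at least $cN\gg\Delta$. The supports of the $\chi_q$ are therefore disjoint, and $w=0$ on them.

Consider first the signal between the bursts, $(1-w)(1-\sum\chi_q)h$. It obeys Eq. (11), because each derivative of a cutoff is $O(\mu)$ on the corresponding transition zone. On its support, Eq. (12) gives $\mu\le C/\Delta$. After $a$ integrations by parts, its Fourier transform is
$$O\Big(\Delta^{2-a}\!\int\mu^2dt\Big)=O(N\Delta^{2-a}),$$
which is negligible for large $a$.

Now take one burst. Put $\tau=t-t_q$ and $\delta_q=\varepsilon x_q^{1/2}\Delta$. For $|\tau|\le2\Delta$,
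$$\ln\frac{x}{x_q}=O(\delta_q),\qquad M-2\pi q=n_q\tau\,[1+O(\delta_q)],\qquad \gamma-\gamma_q=k_qn_q\tau+O(\delta_q).$$
By (B), $x\partial_xH$ is bounded, and so is $\theta\partial_\theta H$ for $|\theta|\le\pi$. Freezing the orbital elements thus changes the integrand by $O(\delta_q)$. Since $\omega-mkn=\nu n$,
$$\int\chi_qh\,\mathrm e^{i\omega t}dt=W(x_q)\,\mathsf E[\Phi(q)]\int\chi_0(\tau/\Delta)\,G(\tau;x_q)\,\mathrm e^{i\nu(q)n_q\tau}d\tau+O(\delta_q\Delta).$$

By Eq. (9) and integration by parts, removing $\chi_0$ costs $O(\Delta^{1-a})$ for every $a$. By Eq. (10), the remaining integral is $B+O(N^{-2})$. Summed over the $O(N)$ bursts, the errors are
$$O\big(N\varepsilon x_K^{1/2}\Delta^2\big)+O(1/N)=O(\varepsilon^{1/2}).$$
The early part therefore gives the first sum in Eq. (17).

### C. The late part

Inserting the Fourier series (4) gives
$$\int wh\,\mathrm e^{i\omega t}dt=\sum_j\int wWA_j\,\mathsf E[\Phi-jy]\,dy. \tag{19}$$
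Choose a tame dyadic partition of unity $\psi_0,\psi_1,\dots$ on $x\ge x_K$. The function $\psi_i$ is supported where $x\asymp\xi=2^ix_K$. We take $\psi_0(x_K)=1$ and, for $i\ge1$, supports in $x\ge\frac32x_K$.

We claim that on each block
$$\sum_j\left|\int\psi_iWA_j\,\mathsf E[\Phi-jy]\,dy-\psi_i\big(x(y_j)\big)T_j\right|\le C\varepsilon^{1/2}\xi^{1/4}. \tag{20}$$
To see this, use $x/\xi$ as the integration variable. The Jacobian is $\xi/(\varepsilon U)$. The phase becomes $\Lambda\varphi_j$, with
$$\Lambda=\varepsilon^{-1}\xi^{-1/2},\qquad \varphi_j'=\xi^{3/2}(\nu-j)/U .$$

Call $j$ *resonant* if $j\xi^{3/2}$ lies in a sufficiently large fixed compact subinterval of $(0,\infty)$. On blocks with $\xi\ge c$, use instead the condition $|j|\le C$. There are $O(\xi^{-3/2})$ resonant indices.

For resonant $j$, the amplitude $A_j$ is tame by Section III, and all derivatives of $\varphi_j'$ are bounded. Moreover $|\varphi_j'|+|\varphi_j''|\ge c$. At small $\xi$ this holds because $-x\partial_x\nu\asymp\xi^{-3/2}$, and otherwise it follows from (C). Equation (7) therefore gives the SPA term with error
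$$O\big(\xi\varepsilon^{-1}\Lambda^{-3/2}\big)=O\big(\varepsilon^{1/2}\xi^{7/4}\big).$$
The resonant indices together contribute $O(\varepsilon^{1/2}\xi^{1/4})$.

For the other indices, $|\varphi_j'|\ge c(1+|j|\xi^{3/2})$, and $A_j$ and its scaled derivatives are $O(\xi^{-3/2})$. Four integrations by parts bound their total by
$$C\,\frac{\xi}{\varepsilon}\,\xi^{-3/2}\Lambda^{-4}\sum_j\big(1+|j|\xi^{3/2}\big)^{-4}=O(\varepsilon^3).$$
This proves Eq. (20).

The right side of Eq. (20), summed over all dyadic blocks, is $O(\varepsilon^{1/2})$. This is the reason why the SPA error is uniform in the eccentricity. When $I\subset[c,X]$, finitely many blocks cover the window, and the proof is already complete.

Otherwise, $w=1$ on all blocks with $i\ge1$. On the block $i=0$ we write $w=1+(w-1)$ for $j\le J$, and leave $w$ unchanged for $j>J$. By (C), the harmonics that are stationary at $y\ge K$ all have $j\le J$. Equation (19) thus equals
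$$\sum_{j\le J}T_j+\sum_{l\in\mathbb Z}V_l+O(\varepsilon^{1/2}). \tag{21}$$
Here, with $\sigma=y-K$ and $j=J+l$,
$$V_l=\mathsf E[\Phi(K)]\int w_l\,g_l\,\mathsf E[f_l]\,d\sigma,$$
$$g_l=\psi_0WA_{J+l},\qquad f_l=\Phi(K+\sigma)-\Phi(K)-(J+l)\sigma .$$
We have used that $jK$ is an integer.

### D. The transition term

We have
$$f_l'=z-l+\int_0^\sigma\Phi''(K+\sigma')\,d\sigma'.$$
On the support of $w_l$, either $l\ge1$ and $\sigma>0$, or $l\le0$ and $\sigma<1$. In both cases Eq. (18) gives
$$|f_l'|\ge c\,(|l|+|\sigma|)-C .$$
The higher derivatives of $f_l$ are bounded, and $g_l$ and its derivatives are $O(N)$.

Let $L=\varepsilon^{-1/50}$. We discard all terms with $|l|>L$, and insert $\chi_0(\sigma/L)$ in the others. On everything discarded, $|l|+|\sigma|\ge L$. After $a$ integrations by parts, the discarded integrands are $O(N(|l|+|\sigma|)^{-a})$. Their total is $O(NL^{2-a})$, which is negligible for large $a$.

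For $|l|\le L$ and $|\sigma|\le2L$, Eqs. (8) and (18) give
$$g_l=W(x_K)A_J(x_K)+O(L/N),\qquad f_l=(z-l)\sigma-\tfrac12\sigma^2+O(L^3/N).$$
Replacing $g_l$ and $f_l$ by these expressions in $O(L)$ integrals of length $O(L)$ costs
$$O(L^5/N)=O(\varepsilon^{1/2}).$$

The same integrations by parts remove the cutoffs from the resulting quadratic-phase integrals. Equation (13) then yields
$$\sum_lV_l=W(x_K)A_J(x_K)\,\mathsf E[\Phi(K)]\,R(z)+O(\varepsilon^{1/2}).$$
Together with Eq. (21) and the early part, this proves Theorem 1. ∎

## V. Accuracy and number of terms

Fix a smooth weight $\varpi\geq0$ supported in the band, representing the inverse amplitude spectrum of the noise, and put
$$\|g\|^2=\frac1{2\pi}\int\varpi^2|g|^2d\omega .$$
Assume that the signal is visible: for some fixed $j$, the quantity $|WH_j|\,\varpi((j+mk)n)$ is at least $c$ on a fixed interval of $x$. Appendix C shows that then
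$$\|\tilde h\|^2\asymp1/\varepsilon. \tag{22}$$
Hence **Eq. (17) has relative error $O(\varepsilon)$ and mismatch $O(\varepsilon^2)$, uniformly in the initial eccentricity.** The mismatch is one minus the normalized overlap.

The next result shows that truncating the harmonic series cannot achieve the same economy.

**Theorem 2.** *Assume (A)–(C) with $I=(0,X]$. Suppose that single bursts are visible, meaning $\|\mathcal A(\cdot\,;x)\|\ge c$ for small $x$. There is a constant $C$ such that, for all $J_0\ge C$ and small $\varepsilon$,*
$$\Big\|\tilde h-\sum_{j\le J_0}T_j\Big\|^2\ge c\,\mathcal N . \tag{23}$$
*Here $\mathcal N$ is the number of passages with $|W(x_q)|\ge\frac12$ and $x_q\le J_0^{-2/3}/C$.*

The proof is in Appendix C. A single missed burst already gives a relative error of at least $c\,\varepsilon^{1/2}$. A harmonic series with relative error $O(\varepsilon)$ therefore needs $J_0\ge c(1-e_1)^{-3/2}$, where $e_1$ is the eccentricity at the first passage with $|W|\ge\frac12$.

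For a signal followed from the parabolic limit, $\mathcal N\asymp J_0^{-2/3}/\varepsilon$ as long as this number is large. This gives the following comparison.

| Wave form | Terms per frequency | Relative error |
|---|---|---|
| Harmonic series, short | $\asymp\varepsilon^{-3/5}$ | at least $c\,\varepsilon^{1/5}$ |
| Harmonic series, accurate | at least $c\,\varepsilon^{-3/2}$ | $O(\varepsilon)$ required |
| Eq. (17) | $O(\varepsilon^{-3/5})$ | $O(\varepsilon)$ |

The choice (16) has a second meaning. Switching from bursts to harmonics after orbit $y$ takes $y+\nu(y)+\text{const}$ terms. The derivative of this count is $1+\Phi''$. Thus the point where the transition term is elementary is also the point where the count is stationary, and for the 1pN model it is the minimum.

If $p_0$ is the semi-latus rectum at $e=1$, Eq. (2) gives $U=340\pi/3$ there. To leading order, the wave form then contains
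$$J\simeq\omega^{2/5}(170\pi\varepsilon)^{-3/5}$$
harmonics and $3J/2$ bursts. For $\eta=10^{-5}$, $p_0=25$ and $\omega=8$, this is about $1.7\times10^4$ terms. One orbit after the parabolic point, the resonant harmonic has index about $7\times10^9$.

## VI. Conclusions and outlook

Equation (17) replaces the harmonic sums of Ref. [2] and its successors by a finite expression whose length and error are bounded independently of the eccentricity. It uses the same Fourier coefficients as those models. When the window opens at moderate eccentricity, it reduces to the ordinary SPA and supplies an error bound for it.

The theorems concern the Fourier transform of the orbit-averaged signal (4). They do not bound the difference between that signal and a solution of Einstein's equations. That difference includes the pN truncation error and post-adiabatic effects, which are important for the earliest bursts [18]. Since $U$, $k$ and $H$ may depend on $\varepsilon$, any corrected model that satisfies (A)–(C) inherits Eq. (17). We have not verified these conditions for hereditary terms.

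The error constants have not been evaluated, and no numerical comparison has been made. Natural next steps are to do both, to treat the turning points excluded by (C), and to include spin precession.

## Appendix A: Proof of the Proposition

By periodicity it suffices to take $|u|\le\pi$. Put
$$\rho=\sqrt{1-e\cos u},\qquad \alpha=s/\rho,\qquad \beta=\sin u/\rho,$$
and let $v$ be the true anomaly belonging to $(u,e)$. From $\rho^2=1-e+2e\sin^2(u/2)$ we get $|u|\le\pi\rho$ and $\alpha^2\le2$. So $\alpha$ and $\beta$ are bounded.

Let $\mathcal B$ be the class of functions of $(u,p,e)$ that remain bounded under every product of
$$D_1=\rho\,\partial_u,\qquad D_2=s^2\partial_e,\qquad D_3=\partial_p .$$
It is closed under sums, products and smooth functions of its members. Direct differentiation gives
$$\begin{array}{llll}
D_1\rho=\tfrac12e\beta\rho,&D_1\alpha=-\tfrac12e\alpha\beta,&D_1\beta=\cos u-\tfrac12e\beta^2,&D_1v=\alpha,\\[2pt]
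D_2\rho=-\tfrac12\alpha^2\rho\cos u,&D_2\alpha=\tfrac12\alpha^3\cos u-e\alpha,&D_2\beta=\tfrac12\alpha^2\beta\cos u,&D_2v=\alpha\beta,
\end{array}$$
together with $D_1u=\rho$ and $D_2e=\alpha^2\rho^2$. Hence $u,e,p,\rho,\alpha,\beta,v$ and $D_i\rho/\rho$ all belong to $\mathcal B$.

**Integration.** The operator $\mathcal Ig=\rho^{-3}\int_0^u\rho^2g\,du$ maps $\mathcal B$ to itself. Indeed, $|\mathcal Ig|\le\pi\sup|g|$ because $\rho$ increases with $|u|$. Also,
$$D_1\mathcal Ig=g-3\frac{D_1\rho}{\rho}\mathcal Ig,\qquad D_i\mathcal Ig=\mathcal I\!\left(D_ig+2g\frac{D_i\rho}\rho\right)-3\frac{D_i\rho}\rho\mathcal Ig\quad(i=2,3).$$
Induction on the number of derivatives proves the claim.

**Change to the mean anomaly.** Suppose $\theta=\int_0^u\rho^2g\,du$ with $g,1/g\in\mathcal B$. Then
$$\rho^3\partial_\theta=g^{-1}D_1,\qquad D_i\big|_\theta=D_i-\rho^{-3}(D_i\theta)\,g^{-1}D_1\quad(i=2,3).$$
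The coefficient $\rho^{-3}D_i\theta=\mathcal I(D_ig+2gD_i\rho/\rho)$ lies in $\mathcal B$. So these operators preserve $\mathcal B$.

Suppose also that $x/s^2$ and its inverse lie in $\mathcal B$. Then $U=V_pD_3x+V_es^{-2}D_2x$ lies in $\mathcal B$. Along the inspiral,
$$x\partial_x=\frac{xV_p}{U}D_3\big|_\theta+\frac{x}{s^2}\frac{V_e}{U}D_2\big|_\theta ,$$
which preserves $\mathcal B$ as well. Therefore $U$, and every smooth function of $(p,e)$, is tame. Every $H\in\mathcal B$ obeys
$$|\partial_\theta^a(x\partial_x)^bH|\le C\rho^{-3a}.$$
Since $|\theta|+n\le C\rho^3$, this is (B).

If the window reaches sufficiently small $x$, the bound $|dp/dx|\le C$ lets us continue the orbit back to $x=0$ within a slightly larger range of $p$. Otherwise the window lies in $x\ge c$. This completes (A).

**Case (i).** Here $g=1$ and $x=s^2/p$. The binding energy $|E|$ is $s^2$ times a smooth positive function of $(p,e)$, after scaling by $p_0$. In the multipole moments listed in Section II of Ref. [2], the factor multiplying $\mathrm e^{-im\phi}$ is a sum of terms
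$$|E|^{a_1}s^{a_2}(\sin u)^{a_3}\rho^{-2a_4}$$
with coefficients polynomial in $e$. In every term, $2a_1+a_2$ and $2a_1+a_2+a_3-2a_4$ are nonnegative integers. Each term is therefore a smooth multiple of
$$\alpha^{2a_1+a_2}\,\beta^{a_3}\,\rho^{2a_1+a_2+a_3-2a_4}\in\mathcal B .$$

The periodic part of the phase factor is, to 1pN order,
$$\mathrm e^{-imv}\left[1-imk(v-\theta)-im\,\frac{e_\phi-e}{s^2}\sin v\right].$$
It lies in $\mathcal B$ because $e_\phi-e$ is proportional to $|E|$. Hence $H\in\mathcal B$.

For (C), Eqs. (1) and (2) give
$$x\partial_x\nu=-\frac{3\omega}{2n}-mk\vartheta,\qquad \vartheta=\frac{12s^2(8+7e^2)}{96+292e^2+37e^4}\in[0,1].$$
This settles $m\ge0$. If $m<0$ and $x\partial_x\nu>-c$, then
$$\frac\omega n\le\nu<\frac53|m|k+\frac23c .$$
For small $c$, the hypothesis on $|m|k$ keeps $\nu$ away from both 0 and 1.

**Case (ii).** Equation (6) gives
$$\frac1r=\frac{\alpha^2}p,\qquad \frac{dt}{du}=\frac{p^{3/2}\rho^2}{s^3Q_1},\qquad \frac{d\phi}{dv}=\frac{Q_2}{Q_1}.$$
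Define $g_0$ by $g_0^{-1}=\pi^{-1}\int_0^\pi\rho^2Q_1^{-1}du$. The integration property shows that $g_0^{\pm1}\in\mathcal B$. Then $g=g_0/Q_1$ and $x=s^2g_0^{2/3}/p$ meet the requirements above.

Finally, $k$ is smooth in $(p,e)$, while $\phi$ and $F$ are smooth in $(v,p,e)$. Thus $H=F\,\mathrm e^{-im(\phi-k\theta)}\in\mathcal B$. ∎

## Appendix B: Riemann's integral

The integrals in Eq. (13) converge as improper integrals, and their sum converges absolutely by integration by parts. We may therefore take symmetric partial sums.

Replace $w$ by the unit step at $\sigma=\frac12$. The resulting change is the Fourier series, evaluated at $\sigma=0$, of an integrable periodic function that vanishes near the integers. By Riemann's localization principle, this change is zero.

Now rotate both half-lines onto the line $\Gamma:\ \sigma=\frac12+\mathrm e^{-i\pi/4}\mathbb R$, on which the integrands have Gaussian decay. The sum over $l\ge1$ converges geometrically on the lower half of $\Gamma$, and the sum over $l\le0$ on the upper half. Both give the factor $1/(\mathsf E[\sigma]-1)$. The partial sums are uniformly bounded, because $\Gamma$ avoids the integers. Hence the left side of Eq. (13) equals
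$$\mathcal R(z)=\int_\Gamma\frac{\mathsf E[z\sigma-\sigma^2/2]}{\mathsf E[\sigma]-1}\,d\sigma .$$

We evaluate this by the method of Riemann and Mordell [13]. A Gaussian integration gives
$$\mathcal R(z+1)-\mathcal R(z)=\mathsf E\!\left[\tfrac12z^2-\tfrac18\right].$$
Shifting $\Gamma$ one unit to the left crosses the pole at $\sigma=0$ and gives
$$\mathcal R(z)+\mathsf E[-z]\,\mathcal R(z+1)=-1 .$$
Eliminating $\mathcal R(z+1)$, we find
$$\mathcal R(z)=-\frac{\mathsf E[z]+\mathsf E[z^2/2-1/8]}{1+\mathsf E[z]},$$
which is Eq. (14). ∎

## Appendix C: Accuracy of finite sums

Let $\kappa$ be the Schwartz function whose Fourier transform is $\varpi$. By Plancherel's theorem, $\|\tilde h\|^2=\int|\kappa*h|^2dt$.

### 1. The norm of the signal

Since $\varpi$ vanishes near zero, $\kappa$ is the derivative of an integrable function. Young's inequality and Eqs. (11) and (12) give
$$\|\tilde h\|^2\le C\int|\dot h|^2dt\le C/\varepsilon .$$

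For the lower bound, restrict to the fixed $x$-interval on which the signal is visible. Freezing the slow variables inside the convolution changes the integrand by $O(\varepsilon(|\tau|+\tau^2)|\kappa(\tau)|)$ for $|\tau|\le c/\varepsilon$. Larger lags are negligible because $h$ is bounded. Thus
$$\kappa*h=W\sum_j\varpi\big((j+mk)n\big)\,H_j\,\mathrm e^{-ijM-im\gamma}+O(\varepsilon),$$
with a bounded number of terms.

On squaring and integrating over time, the diagonal terms give at least $c/\varepsilon$. The cross terms are $O(1)$ after one integration by parts. This proves Eq. (22).

### 2. Proof of Theorem 2

Consider the intervals $|t-t_q|\le\tau_0$ around the $\mathcal N$ passages, with $\tau_0$ fixed below. They are disjoint when $C$ is large.

As in Section IV B, the difference $h(t_q+\tau)-W(x_q)\,\mathrm e^{-im\gamma_q}G(\tau;x_q)$ tends to zero on bounded $\tau$-intervals as $x_q\to0$. Both functions are bounded and $\kappa$ is integrable. Therefore
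$$(\kappa*h)(t_q+\tau)=\frac{W(x_q)\,\mathrm e^{-im\gamma_q}}{2\pi}\int\varpi(\Omega)\,\mathcal A(\Omega;x_q)\,\mathrm e^{-i\Omega\tau}d\Omega+o(1).$$
The function $\varpi\mathcal A$ has a bounded $\Omega$-derivative and an $L^2$ norm bounded below. We can thus fix $\tau_0$, and then $C$, so that $\int|\kappa*h|^2dt\ge c$ on each interval.

It remains to show that the retained harmonics are small on these intervals. Write $\langle j\rangle=1+|j|$ and $\Lambda_j=\langle j\rangle^{1/3}/\varepsilon$. Wherever $T_j\ne0$ in the band, $x(y_j)\asymp\langle j\rangle^{-2/3}$, and (C) implies $\partial_\omega\ln x(y_j)=O(1)$. The amplitude of $T_j$ and its $\omega$-derivative are therefore $O(\varepsilon^{-1/2}\langle j\rangle^{-5/6})$.

The phase $\Psi_j$ of $T_j$ satisfies
$$\partial_\omega\Psi_j=t(y_j),\qquad \partial_\omega^2\Psi_j=O(\Lambda_j).$$
For $j\le J_0$ and $t$ in one of our intervals, a large $C$ ensures $x(t)\le x(y_j)/2$. Hence $t(y_j)-t\ge c\Lambda_j$. One integration by parts gives
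$$\sum_{j\le J_0}\left|\int\varpi\,T_j\,\mathrm e^{-i\omega t}d\omega\right|\le C\varepsilon^{1/2}\sum_j\langle j\rangle^{-7/6}=O(\varepsilon^{1/2}).$$
For small $\varepsilon$, each of the $\mathcal N$ intervals therefore contributes at least $c$ to the squared error. This proves Eq. (23). ∎
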